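# The essential spectral radius and the relaxation time of Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the essential spectral radius of every stable open Jackson network with finitely many servers per node, answering a question of Ignatiouk-Robert and Tibi. We also determine the relaxation time of every such network up to a factor 4, uniformly in the size, routing and loads. For every acyclic network, with arbitrary state-dependent service rates, the relaxation time is exactly that of the slowest node. This extends the theorem of Dieker and Warren on single-server queues in series.

## 1. Introduction

### 1.1 The model

Customers arrive at node $i\in[d]=\{1,\dots,d\}$ at rate $\lambda_i\ge0$. When node $i$ holds $n\geq1$ customers it serves at rate $\mu_i(n)>0$, and $\mu_i(0)=0$. A served customer moves to $j$ with probability $p_{ij}$ and leaves with probability $p_{i0}$. The matrix $P=(p_{ij})_{i,j\in[d]}$ has zero diagonal and spectral radius $\operatorname{spr}P<1$. Put
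$$G=(I-P)^{-1},\qquad \nu^\top=\lambda^\top G .$$
We assume that all $\nu_i>0$ and that the network is stable. The queue-length process $X_t\in\mathbb N^d$ then has stationary law $\pi=\bigotimes_i\pi_i$, where
$$\pi_i(n+1)\,\mu_i(n+1)=\nu_i\,\pi_i(n).\tag{1}$$

Let $L$ be the generator, $Q_t$ the semigroup, and $\Pi f=\pi(f)$. The *convergence rate* and the *relaxation time* are
$$\theta=-\lim_{t\to\infty}\tfrac1t\log\|Q_t-\Pi\|_{L^2(\pi)},\qquad T=1/\theta .$$
Let $T_i$ be the relaxation time of node $i$ in isolation, that is, of the birth-and-death process with birth rate $\nu_i$ and death rates $\mu_i(\cdot)$. Let $\sigma_i^2$ be the variance of $\pi_i$.

The network is *finite-server* if $\mu_i(n)=\mu_i\min(n,k_i)/k_i$ with integers $k_i\geq 1$. In that case put
$$\rho_i=\nu_i/\mu_i<1,\qquad \omega_i=(\sqrt{\mu_i}-\sqrt{\nu_i})^2,\qquad \theta_e=\min_i\frac{\omega_i}{G_{ii}} .$$
It is *single-server* if all $k_i=1$, and then $T_i=1/\omega_i$.

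Following [IT], the *essential spectral radius* $r_e^*$ of the process is the infimum of those $r>0$ for which some finite set $F$, with hitting time $\tau_F$, satisfies
$$\int_0^\infty r^{-t}\,\mathbb P_x(\tau_F>t)\,dt<\infty\qquad\text{for all }x\notin F.$$
We write $r_{\rm ess}$ for the usual essential spectral radius of an operator.

### 1.2 Previous results

Fayolle, Malyshev, Menshikov and Sidorenko [FMMS] proved that stable single-server networks converge exponentially fast. The best quantitative results I know of are the following.

* **Essential spectral radius.** For single-server networks, Ignatiouk-Robert and Tibi [IT] proved $r_e^*\ge e^{-\theta_e}$ and asked whether equality holds. Equality was known for $d\le2$ [I], and when $P$ or $P^\top$ has at most one nonzero entry per column, along with some other special families [IT]. They also showed that their Lyapunov functions cannot give equality in general.
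* **Relaxation time.** For single-server queues in series, Blanc [B85] conjectured that the relaxation time is $\max_iT_i$ and proved this for $d=2$. Dieker and Warren [DW] proved it for all $d$, for distinct rates, using determinantal formulas. Lorek and Szekli [LS] describe a general bottleneck principle as a plausible expectation with only partial results.
* **General networks.** The bounds of Lorek and Szekli [LS] and of Mao and Xia [MX] concern the Poincaré constant, which depends only on the symmetric part of $L$. This constant can be smaller than $\theta$ by an unbounded factor (Section 7).

### 1.3 New results

**Theorem 1.** For every finite-server network,
$$r_e^*=r_{\rm ess}\big(Q_1\text{ on }L^2(\pi)\big)=\exp\Big(-\min_i\frac{(\sqrt{\mu_i}-\sqrt{\nu_i})^2}{G_{ii}}\Big).$$

Define two Perron roots of $d\times d$ matrices:
$$T_+=\operatorname{spr}\big(G\operatorname{diag}(T_i)\big),\qquad T_-=\operatorname{spr}\big(G\operatorname{diag}(\sigma_i^2/\nu_i)\big).$$

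**Theorem 2.** For arbitrary service rates with all $T_i<\infty$, we have $T\le T_+$. If the routing graph has no directed cycle, then
$$T=\max_iT_i .$$

**Theorem 3.** For every finite-server network,
$$\tfrac14T_+\le T_-\le T\le T_+ .$$

In [B85, DW] the relaxation time is defined through the probability that the network is empty. The last theorem shows that the choice of definition does not matter. For $V\ge1$, let $\mathcal B_V$ be the space with norm $\sup|f|/V$. When $Q_1$ and $\Pi$ are bounded on $\mathcal B_V$, let $\varrho_V$ be the spectral radius of $Q_1-\Pi$ there.

**Theorem 4.** For every finite-server network,
$$\theta=\sup\{s:\ Q_t(0,0)-\pi(0)=O(e^{-st})\},\qquad \inf_V\varrho_V=e^{-\theta},\qquad \theta\le\theta_e .$$

### 1.4 Method and credits

Guibourg, Hervé and Ledoux [GHL] compute convergence rates, including that of the M/M/1 queue, in two steps. A Doeblin–Fortet inequality bounds the essential spectral radius. Beyond that radius there are only isolated eigenvalues, which can be controlled by a drift condition or by estimates in a different function space.

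Our proof of Theorem 1 has a similar two-step shape, repeated recursively over the faces of the orthant. No global Lyapunov function is needed. One drift function per face suffices, and it need not lie in $L^2$. Theorem 4 uses the same principle.

Theorem 2 uses a different device. It lifts two drift functions for a single customer to an equivalent norm on $L^2(\pi)$ in which $Q_t$ contracts.

Several ingredients come from elsewhere:

* The exponential test functions appear in [IT], and the decomposition by faces is in the spirit of the HVZ theorem.
* Changing the Hilbert norm is the basic idea of hypocoercivity. For reversible routing no change is needed, and Section 4 reduces to a Dirichlet form comparison of the type in [HS].
* The commutation relation in Section 5 is a network version of one in [CJ].
* For infinite-server networks, studied in [B84], $T_+$ is the exact relaxation time. As I recall it, the idea of using those networks as a guide to general ones goes back to Blanc; see also [BD].

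## 2. Preliminaries

Put $D_if(x)=f(x+e_i)-f(x)$ and $R_i=D_i-\sum_jp_{ij}D_j$. Then
$$Lf(x)=\sum_j\lambda_jD_jf(x)-\sum_i\mu_i(x_i)\,R_if(x-e_i).\tag{2}$$
Let $A=\operatorname{diag}(\nu)(I-P)$. The traffic equations say that $\mathbf 1^\top A=\lambda^\top$, so $\sum_i\nu_iR_i=\sum_j\lambda_jD_j$. Together with (1), this gives, for bounded real $f,g$,
$$\mathcal E(g,f):=-\pi(g\,Lf)=\sum_i\nu_i\,\pi(D_ig\,R_if)=\sum_{i,j}A_{ij}\,\pi(D_ig\,D_jf).\tag{3}$$

In a finite-server network $L$ and $D_i$ are bounded on $L^2(\pi)$, so (3) holds on $L^2(\pi)$. For such networks we fix $q=\sum_i\lambda_i+3\sum_i\mu_i$ and use the stochastic matrix $K=I+L/q$.

The time reversal is a Jackson network with the same service rates and with routing $p^*_{ij}=\nu_jp_{ji}/\nu_i$ [K]. We have
$$A^\top=\operatorname{diag}(\nu)(I-P^*),\qquad G^*:=(I-P^*)^{-1},\qquad G^*_{ij}=\nu_jG_{ji}/\nu_i .$$

**Lemma 1.** Let $M$ be a real square matrix with nonpositive off-diagonal entries, and let $a,b$ be positive vectors. For every real vector $y$,
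$$\sum_{i,j}\frac{b_i}{a_i}M_{ij}y_iy_j\ \ge\ \frac12\sum_i\frac{b_i}{a_i}\Big(\frac{(Ma)_i}{a_i}+\frac{(M^\top b)_i}{b_i}\Big)y_i^2 .$$

*Proof.* With $z_i=y_i/a_i$, the left side minus the right side equals $-\frac12\sum_{i,j}b_iM_{ij}a_j(z_i-z_j)^2\ge0$. ∎

**Lemma 2.** Let $B$ be a bounded operator on $\ell^2$ of a countable set. If $\limsup_n|B^n(x,y)|^{1/n}\le\kappa$ for all $x,y$, then $\operatorname{spr}B\le\max(\kappa,r_{\rm ess}(B))$.

*Proof.* The resolvent is meromorphic on $|z|>r_{\rm ess}(B)$. For large $|z|$ its $(x,y)$ entry is $\sum_nB^n(x,y)z^{-n-1}$, and this series is holomorphic on $|z|>\kappa$. At a pole with $|z|>\max(\kappa,r_{\rm ess}(B))$, every entry of the principal part would therefore vanish. So there is no such pole. ∎

## 3. Proof of Theorem 1

For $u\in\mathbb R_+^d$ let $\phi_u(x)=\prod_j(1+u_j)^{x_j}$. Since $D_j\phi_u=u_j\phi_u$, formula (2) gives
$$-\frac{L\phi_u}{\phi_u}(x)=\sum_i\big((I-P)u\big)_i\Big(\frac{\mu_i(x_i)}{1+u_i}-\nu_i\Big).\tag{4}$$
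Let $h_{ij}=G_{ij}/G_{jj}$. This is the probability that the routing chain started at $i$ ever visits $j$, time zero included. Define $h^*_{ij}$ in the same way from $P^*$.

### 3.1 Reduction to faces

The operator $K$ on $L^2(\pi)$ is unitarily equivalent to the matrix
$$B(x,y)=\sqrt{\pi(x)/\pi(y)}\,K(x,y)$$
on $\ell^2(\mathbb N^d)$. By (1), this matrix has the following property.

**(H)** The entries $B(x,x+z)$ are nonnegative, vanish for $\|z\|_\infty>1$, and depend on $x$ only through the numbers $\min(x_i,k_i)$.

For $\Lambda\subset[d]$ define a matrix on $\mathbb N^{[d]\setminus\Lambda}$ by
$$B_\Lambda(x,y)=\sum_{y'\in\mathbb N^\Lambda}B\big((x,x'),(y,y')\big),$$
where $x'\in\mathbb N^\Lambda$ is any point with all $x_i'\ge k_i$. By (H), the choice of $x'$ is irrelevant. Each $B_\Lambda$ satisfies (H), so it is bounded on $\ell^2$. We have $B_\emptyset=B$, and $B_{[d]}$ is a number.

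**Lemma 3.** If $\Lambda\ne[d]$, then $r_{\rm ess}(B_\Lambda)\le\max_{i\notin\Lambda}\operatorname{spr}B_{\Lambda\cup\{i\}}$.

*Proof.* Fix $n$ and $i\notin\Lambda$. Write a state as $(x,a)$, where $a$ is the $i$th coordinate. For $a\ge k_i+n$, property (H) shows that
$$C_z(x,y):=B_\Lambda^n\big((x,a),(y,a+z)\big)$$
does not depend on $a$ and vanishes for $|z|>n$. It also shows that $\sum_zC_z=B^n_{\Lambda\cup\{i\}}$. All entries are nonnegative, so $\|C_z\|\le\|B^n_{\Lambda\cup\{i\}}\|$. Hence
$$\|1_{\{x_i\ge k_i+n\}}B_\Lambda^n\|\le\sum_z\|C_z\|\le(2n+1)\|B^n_{\Lambda\cup\{i\}}\|.$$
The set $F_n=\{x: x_i<k_i+n\text{ for all }i\notin\Lambda\}$ is finite, so $1_{F_n}B_\Lambda^n$ has finite rank. We obtain the Doeblin–Fortet type estimate
$$r_{\rm ess}(B_\Lambda)^n\le\|B_\Lambda^n-1_{F_n}B_\Lambda^n\|\le(2n+1)\sum_{i\notin\Lambda}\|B^n_{\Lambda\cup\{i\}}\| .$$
Take $n$th roots and let $n\to\infty$. ∎

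### 3.2 A drift function on each face

Put $\kappa=1-\theta_e/q$.

**Lemma 4.** For every nonempty $\Lambda$ there is a strictly positive function $V_\Lambda$ with $B_\Lambda V_\Lambda\le\kappa V_\Lambda$.

*Proof.* For $j\in[d]$ and $i\in\Lambda$, let $Z_{ji}$ be the probability that the routing chain started at $j$ first meets $\Lambda$ at $i$, time zero included. Put $v_i=\rho_i^{-1/2}-1$ for $i\in\Lambda$, and let $u=Zv$. Then $u=v$ on $\Lambda$, and $(I-P)u=0$ off $\Lambda$.

For $i\in\Lambda$ we have $\mu_i/(1+u_i)-\nu_i=\nu_iu_i$. So (4) gives
$$L\phi_u(x)=-(u^\top Au)\,\phi_u(x)\qquad\text{whenever }x_i\ge k_i\text{ for all }i\in\Lambda .$$
For $i\in\Lambda$, the function $\sqrt\pi\,\phi_u$ does not depend on $x_i$ in the range $x_i\ge k_i-1$. It therefore defines a positive function $V_\Lambda$ of the remaining coordinates, and
$$B_\Lambda V_\Lambda=(1-u^\top Au/q)\,V_\Lambda .$$

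It remains to show that $u^\top Au\ge\theta_e$. The rows of $AZ$ outside $\Lambda$ vanish. Let $A'$ be the square matrix formed by the other rows, so that $u^\top Au=v^\top A'v$. This matrix has three properties:

* its off-diagonal entries are $-\nu_i(PZ)_{ij}\le0$;
* its row sums are $\nu_i(1-(PZ\mathbf 1)_i)\ge0$;
* its column sums are the entries of $\mathbf 1^\top AZ=\lambda^\top Z\ge0$.

Choose $j\in\Lambda$ with $v_j$ minimal. Lemma 1 with $a=b=\mathbf 1$ gives
$$v^\top A'v\ \ge\ v_j^2\,\mathbf 1^\top A'\mathbf 1=v_j^2\,\lambda^\top Z\mathbf 1\ \ge\ v_j^2\sum_i\lambda_ih_{ij}=\frac{v_j^2\nu_j}{G_{jj}}=\frac{\omega_j}{G_{jj}}\ \ge\ \theta_e .$$
The second inequality holds because a chain that visits $j$ meets $\Lambda$. ∎

### 3.3 The upper bound

For nonempty $\Lambda$, Lemma 4 gives $B_\Lambda^n(x,y)\le\kappa^nV_\Lambda(x)/V_\Lambda(y)$. In particular $B_{[d]}\le\kappa$. For the other nonempty $\Lambda$, Lemmas 2 and 3 give
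$$\operatorname{spr}B_\Lambda\le\max\Big(\kappa,\ \max_{i\notin\Lambda}\operatorname{spr}B_{\Lambda\cup\{i\}}\Big).$$
By downward induction, $\operatorname{spr}B_\Lambda\le\kappa$ for all nonempty $\Lambda$. Lemma 3 with $\Lambda=\emptyset$ then gives $r_{\rm ess}(K)\le\kappa$. Since $Q_1=e^{q(K-I)}$, the spectral mapping theorem in the Calkin algebra yields
$$r_{\rm ess}(Q_1)\le e^{-\theta_e}.\tag{5}$$

Now let $r>r_{\rm ess}(Q_1)$. Choose $n$ and a compact operator $C$ with $\|Q_n-C\|<r^n$. As finite sets $F$ exhaust $\mathbb N^d$, we have $\|1_{F^c}C\|\to0$. So $\|1_{F^c}Q_n\|\le r^n$ for some finite $F$. For $x\notin F$ and $j\geq 1$,
$$\mathbb P_x(\tau_F>jn)\le\big((1_{F^c}Q_n)^j1\big)(x)\le\pi(x)^{-1/2}r^{jn}.$$
Therefore
$$r_e^*\le r_{\rm ess}(Q_1).\tag{6}$$

### 3.4 The lower bound

For single-server networks the lower bound is [IT, Theorem 3]. We prove a version that covers several servers and is needed again in Section 6.

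Fix $m$ with $\omega_m/G_{mm}=\theta_e$. Let $\Omega_t^N$ be the event that queue $m$ has length at least $N$ throughout $[0,t]$.

**Lemma 5.** For $N\ge k_m$,
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb P_{Ne_m}(\Omega^N_t)\ge-\theta_e .$$

*Proof.* Put $\bar u=\rho_m^{-1/2}-1$, $u_j=\bar u\,h_{jm}$ and $u_j^*=\bar u\,h^*_{jm}$. Then
$$(I-P)u=(I-P^*)u^*=\frac{\bar u}{G_{mm}}\,e_m.\tag{7}$$
Let $\alpha_j=1+u_j$, $\beta_j=1+u_j^*$ and $\alpha_0=\beta_0=1$.

*Step 1: a stability inequality.* From $\nu_jG_{jm}=\nu_mG^*_{mj}$ we get
$$\nu_ju_j^2=\theta_eG_{jj}\,h_{jm}h^*_{mj}\le\omega_j\,h_{jm}h^*_{mj}.$$
In the same way, $\nu_j(u_j^*)^2\le\omega_j\,h^*_{jm}h_{mj}$. For $j\ne m$, transience of the routing chain gives $h_{jm}h_{mj}<1$. So $u_j$ and $u_j^*$ are both at most $\rho_j^{-1/2}-1$, and at least one is strictly smaller. Thus
$$\nu_j\alpha_j\beta_j<\mu_j\qquad(j\ne m).\tag{8}$$

*Step 2: a tilted network.* Multiply the rate of each jump $x\to y$ by $\phi_u(y)/\phi_u(x)$. Let node $m$ always work at full capacity, with its coordinate ranging over $\mathbb Z$. Call the resulting process $\tilde X$.

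With the convention $\nu_0p_{0j}=\lambda_j$, put $J_{ij}=\beta_i\nu_ip_{ij}\alpha_j$ for distinct $i,j\in\{0,\dots,d\}$. For $i\in[d]$,
$$\sum_jJ_{ij}=\nu_i\beta_i\big(1+(Pu)_i\big),\qquad\sum_jJ_{ji}=\nu_i\alpha_i\big(1+(P^*u^*)_i\big).$$
By (7) these two sums are equal for every $i$, including $i=m$. For $i\ne m$ their common value is $\nu_i\alpha_i\beta_i$.

In $\tilde X$, the outside sends customers to $j$ at the constant rate $J_{0j}$. Node $m$ does so at the constant rate $J_{mj}$, because $\mu_m=\nu_m\alpha_m\beta_m$. A node $i\ne m$ keeps its service rates and routes to $j$ with probability $J_{ij}/(\nu_i\alpha_i\beta_i)$.

So the nodes other than $m$ form an open Jackson network with throughputs $\nu_i\alpha_i\beta_i$, and this network is stable by (8). By the ergodic theorem, moves from $i$ to $j$ occur at long-run rate $J_{ij}$. These rates balance at every node. Hence, almost surely,
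$$\sup_{t'\le t}\|\tilde X_{t'}-\tilde X_0\|_1=o(t).\tag{9}$$
The law of this supremum does not depend on the initial $m$th coordinate.

*Step 3: change of measure.* By (4) and (7), $L\phi_u=-\theta_e\phi_u$ on $\{x_m\ge N\}$. Fix $\varepsilon>0$, and let $n=\lceil\varepsilon t\rceil$ and $y=(N+n)e_m$. For large $t$, the likelihood ratio formula and (9) give
$$\mathbb P_y(\Omega_t^N)=e^{-\theta_et}\,\tilde{\mathbb E}_y\Big[\frac{\phi_u(y)}{\phi_u(\tilde X_t)};\ \Omega_t^N\Big]\ge\tfrac12\,\alpha_m^{-n}e^{-\theta_et}.$$

From any state $ae_m$, there is probability at least some constant $c>0$ that the next transitions consist of one customer arriving and following a fixed route to $m$. By the strong Markov property, $\mathbb P_{Ne_m}(\Omega^N_t)\ge c^n\,\mathbb P_y(\Omega_t^N)$. Let $t\to\infty$, then $\varepsilon\to0$. ∎

Every finite set lies in $\{x_m<N\}$ for some $N$. So Lemma 5 gives $r_e^*\ge e^{-\theta_e}$. With (5) and (6), this proves Theorem 1. ∎

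## 4. Proof of Theorem 2

In this section the service rates are arbitrary. We prove an explicit estimate.

**Proposition 6.** Let $s>0$. Suppose that positive vectors $r,l\in\mathbb R^d$ satisfy the drift conditions
$$(Pr)_i\le(1-sT_i)\,r_i,\qquad(P^*l)_i\le(1-sT_i)\,l_i\qquad(i\in[d]).\tag{10}$$
Then for all $t\geq0$,
$$\|Q_t-\Pi\|_{L^2(\pi)}\le\Big(\frac{\max r\,\max l}{\min r\,\min l}\Big)^{1/2}e^{-st}.$$

*Proof. Step 1: the norm.* Let $M_i$ be the operator that averages over $x_i$ with respect to $\pi_i$. For $S\subset[d]$ put
$$H_S=\prod_{i\in S}(I-M_i)\prod_{i\notin S}M_i .$$
These are the mutually orthogonal projections of the Hoeffding decomposition. They sum to $I$, and $H_\emptyset=\Pi$.

Put $r_S=\min_{i\in S}r_i$ and $l_S=\min_{i\in S}l_i$, with $r_\emptyset=l_\emptyset=\infty$. Define
$$w(S)=\frac{l_S}{r_S},\qquad W=\sum_{S\ne\emptyset}w(S)H_S .$$
We claim that, for every bounded real $f$,
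$$\mathcal E(Wf,f)\ge s\,\langle Wf,f\rangle.\tag{11}$$

*Step 2: decomposition of the form.* The operator $D_i$ commutes with $M_j$ for $j\ne i$, and $D_iM_i=0$. Hence
$$H_UD_iH_S=0\qquad\text{unless }S=U\cup\{i\}.\tag{12}$$
Write $y_i^U=H_UD_if$. By (3) and (12),
$$\mathcal E(Wf,f)=\sum_{U\subset[d]}\ \sum_{i,j}w(U\cup\{i\})\,A_{ij}\,\pi\big(y_i^Uy_j^U\big).\tag{13}$$

*Step 3: truncated drift functions.* Fix $U$, and put $a_i=\min(r_i,r_U)$ and $b_i=\min(l_i,l_U)$. Then $b_i/a_i=w(U\cup\{i\})$.

If $r_i\le r_U$, then $a_i=r_i$, and $(Pa)_i\le(Pr)_i\le(1-sT_i)a_i$. Otherwise $a_i=r_U\ge(Pa)_i$, because $P$ is substochastic. The same argument applies to $b$ and $P^*$. Therefore
$$\frac12\Big(\frac{(Aa)_i}{a_i}+\frac{(A^\top b)_i}{b_i}\Big)\ge s\,\nu_iT_i\,\chi_i(U\cup\{i\}),$$
where
$$\chi_i(S)=\tfrac12 1_{\{r_i=r_S\}}+\tfrac12 1_{\{l_i=l_S\}}.$$
Note that $\sum_{i\in S}\chi_i(S)\ge1$ for every nonempty $S$.

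*Step 4: summation.* For each $U$, apply Lemma 1 pointwise in (13). Then group the terms by $S=U\cup\{i\}$. This gives
$$\mathcal E(Wf,f)\ge s\sum_{S\ne\emptyset}w(S)\sum_{i\in S}\chi_i(S)\,\nu_iT_i\Big(\|y_i^S\|^2+\|y_i^{S\setminus\{i\}}\|^2\Big).$$
By (12), the last bracket equals $\|D_iH_Sf\|^2$.

For $i\in S$, the function $H_Sf$ has mean zero in $x_i$. The isolated node is reversible with spectral gap $1/T_i$, so its Poincaré inequality gives
$$\nu_iT_i\,\|D_iH_Sf\|^2\ge\|H_Sf\|^2 .$$
Summing over $i$ and $S$ proves (11).

*Step 5: decay.* Let $f$ be bounded with $\pi(f)=0$, and put $f_t=Q_tf$. Then $\partial_tf_t=Lf_t$ pointwise, and
$$|Lf_t(x)|\le2\|f\|_\infty\sum_i\big(\lambda_i+\mu_i(x_i)\big).$$
The right side is $\pi$-integrable by (1). Also, $W$ is a finite linear combination of conditional expectations. So dominated convergence and (11) give
$$\frac d{dt}\langle Wf_t,f_t\rangle=-2\mathcal E(Wf_t,f_t)\le-2s\langle Wf_t,f_t\rangle .$$
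Hence $\|f_t\|^2\le(\max w/\min w)\,e^{-2st}\|f\|^2$. Bounded functions are dense in $L^2(\pi)$, so the proposition follows. ∎

**Proof of Theorem 2.** Let $\Theta=\operatorname{diag}(T_i)$ and $0<s<1/T_+$. The vector
$$r=\sum_{n\ge0}(sG\Theta)^nG\mathbf 1$$
is finite and positive, and $(I-P)r=\mathbf 1+s\Theta r$. The matrix $G^*\Theta$ is similar to $(\Theta G)^\top$, so it also has spectral radius $T_+$. The same construction with $G^*$ therefore gives $l$. Thus (10) holds, and Proposition 6 gives $T\le T_+$.

Now suppose that the network is acyclic. After reordering the nodes, $G$ is triangular with unit diagonal. So $T_+=\max_iT_i$.

For the reverse inequality, fix $i$. The nodes strictly upstream of $i$ form an autonomous Jackson network. In equilibrium, the exit streams of a Jackson network are independent Poisson processes [K, Chapter 2]. So the input to node $i$ is Poisson of rate $\nu_i$. By the product form and the absence of feedback, this input is independent of the initial length of queue $i$ and of its service clocks.

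The $i$th coordinate of the stationary network is therefore the stationary isolated node. Testing $Q_t-\Pi$ on functions of $x_i$ gives $T\ge T_i$. ∎

## 5. Proof of Theorem 3

The network is again finite-server. The function $c_i(x)=\mu_i(x_i+1)-\mu_i(x_i)$ then takes values in $[0,\mu_i]$ and is nonincreasing. Let $f_0(x)=\sum_ix_i$ and $f_t=Q_tf_0$.

**Lemma 7.** For all $i,j$ and $t\geq 0$, we have $R_if_t\ge0$ and $D_iD_jf_t\ge0$.

*Proof.* Both inequalities hold for $f_0$, since $R_if_0=p_{i0}$ and $D_iD_jf_0=0$. Because $Q_t=e^{-qt}\sum_n(qt)^nK^n/n!$, it suffices to show that $K$ preserves them.

From (2) we obtain the commutation relation $D_iL=LD_i-c_iR_i$. Hence
$$qR_iKf=(q+L-c_i)R_if+\sum_jp_{ij}c_jR_jf .$$
Put $g_{ij}=D_iD_jf$ and $c_i'=c_i(\cdot+e_j)$. Using the relation twice gives
$$qD_jD_iKf=(q+L-c_j-c_i')g_{ij}+c_j\sum_kp_{jk}g_{ik}+c_i'\sum_kp_{ik}g_{kj}-(D_jc_i)R_if .$$
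By the choice of $q$, the matrices $q+L-c_i$ and $q+L-c_j-c_i'$ have nonnegative entries. Also $D_jc_i\le0$. So all terms are nonnegative whenever $f$ satisfies the two families of inequalities. ∎

**Lemma 8.** If $\psi\in L^2(\pi_i)$ is convex on $\mathbb N$, then $\operatorname{Cov}_{\pi_i}(\psi,\mathrm{id})\ge\sigma_i^2\,\pi_i(D\psi)$.

*Proof.* Let $\xi_t$ be the image of $\mathrm{id}$ under the semigroup of the isolated node. By (3),
$$\operatorname{Cov}_{\pi_i}(\psi,\mathrm{id})=\nu_i\int_0^\infty\pi_i(D\psi\,D\xi_t)\,dt .$$
By Lemma 7 with $d=1$, the function $D\xi_t$ is nondecreasing, as is $D\psi$. Chebyshev's association inequality gives $\pi_i(D\psi\,D\xi_t)\ge\pi_i(D\psi)\,\pi_i(D\xi_t)$. Finally, the displayed identity with $\psi=\mathrm{id}$ gives $\nu_i\int_0^\infty\pi_i(D\xi_t)\,dt=\sigma_i^2$. ∎

**Proof that $T\ge T_-$.** Put
$$y_i(t)=\operatorname{Cov}_\pi(x_i,f_t)/\nu_i,\qquad g_i(t)=\pi(D_if_t),\qquad\hat\Theta=\operatorname{diag}(\sigma_i^2/\nu_i).$$
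By (3), $y'=-(I-P)g$. By Lemma 7, the conditional expectation $\pi(f_t\mid x_i)$ is convex. So Lemma 8 gives, componentwise,
$$y\ge\hat\Theta g=-\hat\Theta G\,y' .$$
Let $\ell\ge0$ be a nonzero left eigenvector of $\hat\Theta G$ for its Perron root $T_-$. Then $\ell^\top y\ge-T_-(\ell^\top y)'$, and hence
$$\ell^\top y(t)\ge e^{-t/T_-}\,\ell^\top y(0).$$
Here $y_i(0)=\sigma_i^2/\nu_i>0$. On the other hand, $|y_i(t)|\le C\|Q_t-\Pi\|$. Thus $T\ge T_-$.

**Proof that $T_+\le4T_-$.** The Perron root is monotone in the matrix entries, so it suffices to show that $T_i\le4\sigma_i^2/\nu_i$. We drop the index $i$ from the parameters.

The standard lower bound for the gap of a birth-and-death process ([D]; see also [LS, Section 4]) is
$$\frac1{T_i}\ge\inf_{n\ge0}\Big[\nu+\mu(n+1)-\sqrt{\nu\mu(n+1)}-\sqrt{\nu\mu(n)}\Big].$$
The bracket equals
$$\tfrac12\big(\sqrt{\mu(n+1)}-\sqrt\nu\big)^2+\tfrac12\big(\sqrt{\mu(n)}-\sqrt\nu\big)^2+\tfrac12\big(\mu(n+1)-\mu(n)\big).$$
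This is $\omega$ for $n\ge k$, and at least $\mu/(2k)$ for $n<k$. So $T_i\le\max(1/\omega,\,2k/\mu)$. We compare each of these two quantities with $\sigma^2/\nu$.

By (1), and because $\mu(\cdot)$ is $(\mu/k)$-Lipschitz,
$$\nu=\operatorname{Cov}_{\pi_i}(\mathrm{id},\mu(\cdot))\le(\mu/k)\,\sigma^2 .$$
Hence $k/\mu\le\sigma^2/\nu$.

Next, $\pi_i(n)\ge\rho\,\pi_i(n-1)$ for all $n$, where $\pi_i(-1)=0$. So $\pi_i$ is the convolution of the geometric law $(1-\rho)\rho^n$ with the probability law $(\pi_i(n)-\rho\pi_i(n-1))/(1-\rho)$. Hence $\sigma^2\ge\rho/(1-\rho)^2$, and
$$\frac1\omega=\frac{(1+\sqrt\rho)^2}{\mu(1-\rho)^2}\le\frac{4\sigma^2}\nu .$$
Together with Theorem 2, this proves Theorem 3. ∎

## 6. Proof of Theorem 4

Let $\theta_0$ be the supremum in the statement. Clearly $\theta_0\ge\theta$, and $\theta>0$ by Theorem 3. Fix $0<s<\theta_0$.

*Step 1: a coupling.* Give each server its own Poisson clock with independent routing marks. A ring of server $a$ at node $i$ acts only if $x_i\ge a$. Using the same clocks and arrivals for all initial states gives processes $X^x$ such that $x\le y$ implies $X^x_t\le X_t^y$. Let $X^\pi$ be the copy started from an independent state with law $\pi$.

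The reversed network, with semigroup $Q_t^*$, is monotone in the same way. Therefore
$$\frac{Q_t(0,y)}{\pi(y)}=\frac{Q_t^*(y,0)}{\pi(0)}\le\frac{Q^*_t(0,0)}{\pi(0)}=\frac{Q_t(0,0)}{\pi(0)} .$$
It follows that
$$\|Q_t(0,\cdot)-\pi\|_{TV}=O(e^{-st}).\tag{14}$$

Let $\Delta(t)=\mathbb E\|X_t^\pi-X_t^0\|_1=\pi(f_0)-Q_tf_0(0)$. The bound $X_t^0\le X_t^\pi$ gives uniform integrability, so $\Delta(t)\to0$. The function $Lf_0$ is bounded and has mean zero, so (14) gives $\Delta'(t)=O(e^{-st})$. Thus $\Delta(t)=O(e^{-st})$, and for every $x$,
$$\mathbb P(X_t^x\ne X_t^0)\le\Delta(t)/\pi(x)=O(e^{-st}).\tag{15}$$

*Step 2: $\theta_0\le\theta_e$.* Take $m$ as in Lemma 5, $N=k_m$ and $x=Ne_m$. The difference between the $m$th coordinates of $X^x$ and $X^0$ is initially positive. It can decrease only at a ring at node $m$ that does not act on $X^0$. At such a time, queue $m$ of $X^0$ is shorter than $k_m$.

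So the difference stays positive up to time $t$ whenever $X^x$ satisfies $\Omega^N_t$. Lemma 5 and (15) give $s\le\theta_e$. Hence $\theta_0\le\theta_e$.

*Step 3: $\theta=\theta_0$.* By (14) and (15), every matrix entry of $(Q_1-\Pi)^n=Q_n-\Pi$ is $O(e^{-sn})$. By Theorem 1, $r_{\rm ess}(Q_1-\Pi)=e^{-\theta_e}\le e^{-s}$. Lemma 2 gives $\theta\ge s$. Hence $\theta=\theta_0$.

*Step 4: weighted supremum norms.* Convergence in $\mathcal B_V$ implies pointwise convergence, so $\varrho_V\ge e^{-\theta_0}=e^{-\theta}$ for every $V$.

For the converse, let $0<s<\theta$. By Theorem 1 there is a finite set $F$ such that $V(x)=\mathbb E_xe^{s\tau_F}$ is finite everywhere, with $\tau_F=0$ on $F$. Jump rates and jump sizes are bounded, so $V\to\infty$ at infinity. Off $F$ we have $LV=-sV$. So $LV\le-sV+C$, and
$$Q_1V\le\delta V+C/s,\qquad\delta=e^{-s}.$$

For an irreducible aperiodic kernel on a countable set satisfying such a drift condition, [GHL, Theorems 2–4 and Corollary 5] give the following:

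* the essential spectral radius on $\mathcal B_V$ is at most $\delta$, and $\varrho_V<1$;
* if $\varrho_V>\delta$, there is an eigenvalue $z$ with $|z|=\varrho_V$;
* every eigenfunction $f\in\mathcal B_V$ for this $z$ satisfies $|f|\le cV^{\log|z|/\log\delta}$.

Suppose that $\varrho_V>\delta$, and take such $z$ and $f\neq0$. Then $f/V\to0$ at infinity, so $f$ is a norm limit of finitely supported functions.

The resolvent of $Q_1$ at $\zeta$ has matrix entries
$$\frac{\pi(y)}{\zeta-1}+\sum_{n\ge0}\big(Q_n(x,y)-\pi(y)\big)\zeta^{-n-1},$$
and these are holomorphic near $z$. So the spectral projection at $z$ annihilates every finitely supported function, and hence annihilates $f$. But it also fixes $f$, a contradiction.

Thus $\varrho_V\le e^{-s}$. Letting $s\uparrow\theta$ completes the proof. ∎

## 7. Feedback: an example, and what remains open

Take $d$ identical single-server queues in series. After the last queue, a customer returns to the first with probability $p\in(0,1)$. Keep $\mu$, $\nu$ and $p$ fixed, and put $\omega=(\sqrt\mu-\sqrt\nu)^2$. Here $G_{ii}=1/(1-p)$ and $\operatorname{spr}P=p^{1/d}$. Theorems 1 and 3 give
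$$\theta_e=(1-p)\,\omega,\qquad(1-p^{1/d})\,\omega\ \le\ \theta\ \le\ 4(1-p^{1/d})\,\omega .$$
So $T$ grows linearly in $d$, while $\max_iT_i$ and $1/\theta_e$ are constant. With feedback, the bottleneck principle therefore fails by an unbounded factor.

The same example shows the limit of Poincaré inequalities. For $f(x)=\sum_i\min(i-1,d-i)\,x_i$, formula (3) gives $\mathcal E(f,f)\le\nu d/2$, while $\operatorname{Var}_\pi f$ has order $d^3$. The Poincaré constant is thus $O(d^{-2})$, whereas the true rate has order $d^{-1}$.

For general networks with directed cycles, we have determined the essential spectral radius exactly, but the relaxation time only within the interval $[\max(T_-,1/\theta_e),\,T_+]$. Its exact value remains open.

## References

[B84] J. P. C. Blanc, *The transient behaviour of networks with infinite server nodes*, CWI Report OS-R8408 (1984).

[B85] J. P. C. Blanc, The relaxation time of two queueing systems in series, *Stochastic Models* 1 (1985).

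[BD] J. P. C. Blanc and E. A. van Doorn, Relaxation times for queueing systems, in *Mathematics and Computer Science*, CWI Monographs 1, North-Holland (1986), 139–162.

[CJ] D. Chafaï and A. Joulin, Intertwining and commutation relations for birth–death processes, *Bernoulli* 19 (2013).

[D] E. A. van Doorn, Representations for the rate of convergence of birth–death processes, *Theory Probab. Math. Statist.* 65 (2002).

[DW] A. B. Dieker and J. Warren, Series Jackson networks and noncrossing probabilities, *Math. Oper. Res.* 35 (2010); arXiv:0808.0513.

[FMMS] G. Fayolle, V. A. Malyshev, M. V. Menshikov and A. F. Sidorenko, Lyapounov functions for Jackson networks, *Math. Oper. Res.* 18 (1993).

[GHL] D. Guibourg, L. Hervé and J. Ledoux, *Quasi-compactness of Markov kernels on weighted-supremum spaces and geometrical ergodicity*, arXiv preprint (2011).

[HS] J. Hermon and J. Salez, A version of Aldous' spectral-gap conjecture for the zero range process, *Ann. Appl. Probab.* 29 (2019).

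[I] I. Ignatiouk-Robert, *On the spectrum of Markov semigroups via sample path large deviations*, arXiv:math/0411221.

[IT] I. Ignatiouk-Robert and D. Tibi, *Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks*, arXiv:1206.3066.

[K] F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley (1979).

[LS] P. Lorek and R. Szekli, Computable bounds on the spectral gap for unreliable Jackson networks, *Adv. Appl. Probab.* 47 (2015), 402–424; arXiv:1101.0332.

[MX] Y.-H. Mao and L.-H. Xia, Spectral gap for open Jackson networks, *Acta Math. Sin. (Engl. Ser.)* 31 (2015).
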